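\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\wS}{\widehat{\mathcal{S}}}
\newcommand{\wT}{\widehat{T}}
\newcommand{\wh}{\widehat{h}}
\newcommand{\Qk}{\mathcal{Q}_k}
\newcommand{\Ds}{\Diamond_S}
\newcommand{\Ats}{(A\times 2)^*}
\newcommand{\Rec}{\mathrm{Rec}}

\begin{document}
\title{Quantifiers on languages and continuous extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gehrke, Petri\c{s}an and Reggio constructed, from any topo-algebraic
recogniser, a new one that accounts for a layer of quantifiers given by a
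finite semiring, and proved a Reutenauer-type theorem describing its
languages. We give a short, self-contained proof of this result. The
translations of the new monoid are composites of a few basic maps, each of
which has an evident continuous extension. This replaces the theory of
measures, the lifting of Kleisli maps, the transducers and the computation
of quotients in the original argument. The same observation proves their
theorem that finitary commutative monads lift to Boolean spaces with
internal monoids.
\end{abstract}

\section{Introduction}

A class of languages defined in a logic can often be described by the
monoids that recognise it. The standard example is first-order logic with
the order predicate, which corresponds to finite aperiodic monoids
\cite{MP71,Sch65}. Quantifiers that count modulo an integer lead in the same
way to solvable groups \cite{STT95}. Such correspondences can be proved one
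layer of quantifiers at a time, using a semidirect product to pass from a
recogniser for a formula to a recogniser for its quantification \cite{TT07}.
One then needs to know that the product recognises the intended languages
and no others. Results of this kind are named after Reutenauer, who proved
one for the Sch\"utzenberger product \cite{Reu79}.

Gehrke, Petri\c{s}an and Reggio \cite{GPR} carried out this step for
arbitrary languages, regular or not, and for all quantifiers given by a
finite commutative semiring. Our purpose is to simplify their proof.
Sections~\ref{s:intro-rec} and~\ref{s:intro-prof} recall the setting and the
earlier work, and Section~\ref{s:intro-con} explains what changes.

\subsection{Recognition beyond regular languages}\label{s:intro-rec}

An infinite monoid recognises too many languages to be informative, so one
restricts the subsets that may be used for acceptance. Gehrke, Grigorieff
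and Pin \cite{GGP10} did this by equipping the monoid with a uniformity for
which its translations are uniformly continuous. Completing gives a
\emph{Boolean space with an internal monoid}, or BiM \cite{GPR16}. The
existential quantifier was treated in \cite{GPR16}, by means of the Vietoris
space and explicit formulas for the actions. Borlido and Gehrke \cite{BG23}
later developed semidirect products of BiMs for a wider range of
quantifiers, through a substitution principle and languages over profinite
alphabets.

\subsection{Profinite monads}\label{s:intro-prof}

Every monad $T$ on sets has an associated profinite monad $\wT$ on Boolean
spaces \cite{CAMU16}. For the free semimodule monad $\Sm$ of a finite
semiring $S$, Reggio \cite{Reg20} proved that $\wS X$ is the space of
$S$-valued measures on $X$. Short proofs of codensity presentations,
including one for such measures, have since been obtained by duality
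\cite{LWMU26}.

In \cite{GPR}, the recogniser for the quantified languages is
$(\wS X\times X,\Sm M\times M)$, where $(X,M)$ is the original BiM. It is
reached in several stages. First, finitary commutative monads are lifted to
BiMs. This uses an algebra structure on the continuous endomaps of $\wT X$,
obtained from a limit of colimits, and a diagram chase with strengths. Next,
the lifting is made concrete by Reggio's theorem. Kleisli maps are then
transported along the Stone--\v{C}ech compactification, and quantification
is encoded by the matrices of a transducer. Finally, the quotients of the
quantified languages are computed.

\subsection{Contributions}\label{s:intro-con}

Our main result is a proof of the Reutenauer-type theorem
\cite[Theorem~6.12]{GPR}, including the construction of the recogniser and
the recognition theorem \cite[Theorem~5.7]{GPR}, that uses none of these
stages. These are Theorem~\ref{t:reutenauer}, Proposition~\ref{p:bim} and
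Theorem~\ref{t:recognition} below. Numbers in references to \cite{GPR} are
those of the expanded arXiv version.

We never construct an action on a space. We only ask whether a map between
the underlying sets \emph{has} a continuous extension, a property that is
stable under composition and tupling. Lemma~\ref{l:extend} verifies it for a
few basic maps, and the formula for the product in the new monoid then shows
that we have a BiM. One identity for linear maps, equation~\eqref{e:fibres},
determines the accepting sets. Closure under quotients needs no computation,
since it holds for the languages recognised by any BiM morphism. The
semiring does not have to be commutative.

Lemma~\ref{l:extend} also gives the lifting theorem
\cite[Theorem~3.4]{GPR}, which we prove as Theorem~\ref{t:lift}. The results
on quantifiers do not depend on it.

The recogniser, the formulas for its product and for the recognising
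morphism, and the description of length preserving morphisms are all taken
from \cite{GPR}. The emphasis on translations comes from \cite{GGP10}, the
density argument in Lemma~\ref{l:dense} is that of
\cite[Lemma~2.9]{Reg20}, and the monoid structure on $TM$ is due to Kock
\cite{Kock70}. The continuity of term operations on profinite algebras is
folklore. Our contribution is the direct route from these ingredients to the
theorems, and we include proofs of the ingredients as well.

\section{Preliminaries}

\subsection{Logic on words}

Let $A$ be a finite alphabet. We view $A\times 2$ as consisting of the
letters $a\in A$ and their marked copies $a'$. For $w\in A^*$, let
$w^0\in\Ats$ be $w$ with no letter marked, and let $w^{(i)}$ be $w$ with just
its $i$th letter marked. Given a semiring $S$, an element $k\in S$ and a
language $L\subseteq\Ats$, put
\[
\Qk(L)=\bigl\{w\in A^*\bigm| \#\{i\mid w^{(i)}\in L\}\cdot 1_S=k\bigr\},
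\qquad L_0=\{w\in A^*\mid w^0\in L\}.
\]
The Boolean semiring with $k=1$ gives the existential quantifier, and the
rings $\mathbb{Z}_q$ give the modular quantifiers.

\subsection{Boolean spaces with internal monoids}\label{s:bims}

A \emph{dense pair} $(X,M)$ consists of a Boolean space $X$ (compact
Hausdorff, with a basis of clopens), a set $M$, and a map $h\colon M\to X$
with dense image. We use the letter $h$ for all such maps. The \emph{traces}
of the pair are the sets $h^{-1}(K)$ with $K$ clopen; they form a Boolean
algebra. Finite products of dense pairs are taken componentwise. By
compactness, the traces of a product are the finite unions of products of
traces.

Given dense pairs $(X,M)$ and $(Z,N)$, we say that a function
$F\colon M\to N$ \emph{extends} if $h\circ F=\widetilde F\circ h$ for some
continuous $\widetilde F\colon X\to Z$. In that case $\widetilde F$ is
unique, and preimages of traces under $F$ are traces. Identities and
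projections extend, and so do composites and finite tuples of maps that
extend.

\begin{definition}
A \emph{BiM} is a dense pair $(X,M)$ in which $M$ is a monoid whose
translations $l_m\colon n\mapsto mn$ and $r_m\colon n\mapsto nm$ all extend.
A \emph{morphism} of BiMs is a monoid morphism that extends.
\end{definition}

This is \cite[Definition~2.1]{GPR}, where the unique extensions are listed
as part of the data. By the universal property of the Stone--\v{C}ech
compactification, the BiM morphisms $(\beta(A^*),A^*)\to(X,M)$ are just the
monoid morphisms $\psi\colon A^*\to M$. The languages \emph{recognised} by
$\psi$ form the Boolean algebra
\[
\Rec(\psi)=\{\psi^{-1}(P)\mid P\text{ a trace of }(X,M)\}.
\]
It is closed under quotients, because translations extend and
\begin{equation}\label{e:quot}
\{w\mid vwv'\in\psi^{-1}(P)\}
=\psi^{-1}\bigl((l_{\psi(v)}\circ r_{\psi(v')})^{-1}(P)\bigr).
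\end{equation}
A language is recognised by $X$ if it lies in $\Rec(\psi)$ for some $\psi$.

\subsection{Monads and algebras}

Let $(T,\eta,\mu)$ be a finitary monad on $\Set$. Its algebras form a
variety, and $TM$ is the free algebra with generators $\eta(m)$, for
$m\in M$. We reserve the word \emph{homomorphism} for maps of $T$-algebras.
Every element of $TM$ has the form $\theta(\eta(m_1),\dots,\eta(m_p))$ for a
term $\theta$ of finite arity $p\geq0$; we shorten this to
$\theta(m_1,\dots,m_p)$. The homomorphism $TF$ sends $\eta(m)$ to
$\eta(F(m))$, and the homomorphism $\mu\colon TTM\to TM$ sends $\eta(t)$ to
$t$. The monad is \emph{commutative} if any two terms $\theta,\sigma$ satisfy
the identity
$\theta\bigl((\sigma((x_{ij})_j))_i\bigr)=\sigma\bigl((\theta((x_{ij})_i))_j\bigr)$.

For a semiring $S$, we write $\Sm$ for the finitary monad whose algebras are
the left $S$-semimodules. Thus $\Sm M$ consists of the finitely supported
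functions $f\colon M\to S$, and $f=\sum_m f(m)\,\eta(m)$.

\subsection{Profinite monads}

A \emph{test} on a Boolean space $X$ is a continuous map $c\colon X\to Y_c$
into a finite discrete $T$-algebra. Up to isomorphism, the tests on $X$ form
a set. By definition \cite{CAMU16}, $\wT X$ is the limit
\[
\wT X=\Bigl\{\xi\in\prod_c Y_c\Bigm| \alpha(\xi_c)=\xi_{\alpha\circ c}
\text{ for every homomorphism $\alpha$ from $Y_c$ to a finite algebra}\Bigr\}.
\]
This is a closed subalgebra of the product, and its projections
$\pi_c\colon\wT X\to Y_c$ are tests on it. The monad structure is that of a
codensity monad (see, e.g., \cite[Section~3]{LWMU26}), given by the
continuous maps
\begin{equation}\label{e:monad}
(\wT g)(\xi)_c=\xi_{c\circ g},\qquad
\widehat\eta(x)_c=c(x),\qquad
\widehat\mu(\Xi)_c=\Xi_{\pi_c}.
\end{equation}
If $(X,M)$ is a dense pair and $c$ is a test on $X$, let
$\bar c\colon TM\to Y_c$ be the homomorphism sending $\eta(m)$ to $c(h(m))$.
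Together these define a homomorphism
\[
\wh\colon TM\to\wT X,\qquad \wh(t)_c=\bar c(t),
\]
which is the map denoted by the same symbol in \cite{GPR}.

\section{Extending $\Set$-monads to BiMs}

In this section $T$ is a finitary monad on $\Set$ and $(X,M)$ is a dense
pair.

\subsection{Maps that extend}

\begin{lemma}\label{l:dense}
The map $\wh$ makes $(\wT X,TM)$ a dense pair. Its traces are the sets
$\bar c^{\,-1}(P)$, where $c$ is a test on $X$ and $P\subseteq Y_c$.
\end{lemma}

\begin{proof}
Finitely many tests $c_i$ combine into one test $c$ with values in the
product algebra, and $\xi_c$ determines each $\xi_{c_i}$. So the sets
$\pi_c^{-1}(P)$ form a basis closed under finite unions, and by compactness
they are all the clopens. Their preimages under $\wh$ are the sets
$\bar c^{\,-1}(P)$.

For density it now suffices to show that $\xi_c\in\bar c(TM)$ for all
$\xi\in\wT X$ and all $c$. The subalgebra $\bar c(TM)$ contains $c(h(M))$,
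which equals $c(X)$ because $h(M)$ is dense and $Y_c$ is discrete. Hence $c$
is a test $c'\colon X\to\bar c(TM)$ followed by the inclusion, and
$\xi_c=\xi_{c'}\in\bar c(TM)$.
\end{proof}

\begin{lemma}\label{l:extend}
The following maps extend:
\begin{enumerate}
\item every term operation $\theta\colon (TM)^p\to TM$;
\item $\eta\colon M\to TM$;
\item $TF\colon TM\to TN$, whenever $F\colon M\to N$ extends;
\item $\mu\colon TTM\to TM$.
\end{enumerate}
Their extensions are $\theta$, $\widehat\eta$, $\wT\widetilde F$ and
$\widehat\mu$, respectively.
\end{lemma}

\begin{proof}
On $\wT X$ the operation $\theta$ is computed coordinatewise in finite
discrete algebras, so it is continuous. It commutes with the homomorphism
$\wh$, which proves item~1.

For the other items, use \eqref{e:monad} to compare the $c$-coordinates of
the two sides of the required equation. In item~2, both are $c\circ h$. In
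item~3, they are the homomorphisms $\bar c\circ TF$ and
$\overline{c\circ\widetilde F}$, which both send the generator $\eta(m)$ to
$c(h(F(m)))$. In item~4, they are the homomorphisms $\bar c\circ\mu$ and
$\overline{\pi_c}$, which both send the generator $\eta(t)$ to $\bar c(t)$.
\end{proof}

\subsection{The lifting theorem}

\begin{theorem}\label{t:lift}
If $T$ is finitary and commutative, then $(X,M)\mapsto(\wT X,TM)$ is a monad
on the category of BiMs, acting as $\wT$ on spaces and as $T$ on monoids.
\end{theorem}

\begin{proof}
Let $(X,M)$ be a BiM. For $t=\theta(m_1,\dots,m_p)$ and
$u=\sigma(n_1,\dots,n_q)$ in $TM$, Kock's product is
\begin{equation}\label{e:product}
tu:=\theta\bigl(Tl_{m_1}(u),\dots,Tl_{m_p}(u)\bigr)
=\sigma\bigl(Tr_{n_1}(t),\dots,Tr_{n_q}(t)\bigr),
\end{equation}
where the equality is commutativity applied to the elements $\eta(m_in_j)$.
The first expression is the value at $t$ of the homomorphism
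$\eta(m)\mapsto Tl_m(u)$, and the second is the value at $u$ of the
homomorphism $\eta(n)\mapsto Tr_n(t)$. So the product is well defined and is
a homomorphism in each variable. Also $\eta(m)\eta(n)=\eta(mn)$.

Maps on a finite product of free algebras that are homomorphisms in each
variable are determined by their values on tuples of generators. Checking on
generators therefore gives
\[
(tu)v=t(uv),\quad \eta(1)t=t=t\eta(1),\quad
TF(tu)=TF(t)\,TF(u),\quad \mu(UV)=\mu(U)\mu(V)
\]
for $t,u,v\in TM$, $U,V\in TTM$ and every monoid morphism $F$. Thus $TM$ is
a monoid, and $\eta$, $TF$ and $\mu$, which clearly preserve the unit, are
monoid morphisms.

By Lemma~\ref{l:extend}, the first expression in \eqref{e:product} extends
as a function of $u$, and the second extends as a function of $t$. Hence
$(\wT X,TM)$ is a BiM. By the same lemma, $\eta$ and $\mu$ are BiM
morphisms, and so is $TF$ whenever $F$ is. Functoriality, naturality and the
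monad laws are inherited from $\Set$, since extensions are unique.
\end{proof}

\section{Recognisers for quantified languages}

Let $S$ be a semiring and $(X,M)$ a BiM. We apply Lemmas~\ref{l:dense}
and~\ref{l:extend} to the monad $\Sm$.

\subsection{The recogniser $\Ds X$}

The monoid $M$ acts on $\Sm M$ on both sides, by $mf=\Sm l_m(f)$ and
$fm=\Sm r_m(f)$. These actions are linear and commute with each other.
Following \cite{GPR}, put
\[
\Ds X=\wS X\times X,\qquad \Ds M=\Sm M\times M,\qquad
(f,m)(g,n)=(fn+mg,\;mn).
\]
Then $\Ds M$ is a monoid, namely the two-sided semidirect product of
$(\Sm M,+)$ and $M$, with unit $(0,1)$.

\begin{proposition}\label{p:bim}
The pair $(\Ds X,\Ds M)$ is a BiM.
\end{proposition}

\begin{proof}
It is a product of dense pairs, by Lemma~\ref{l:dense}. Fix
$(f,m)\in\Ds M$ and write $f=\sum_{i=1}^p s_i\,\eta(m_i)$. Then
\begin{align*}
(f,m)(g,n)&=\Bigl(\Sm l_m(g)+\sum_{i=1}^p s_i\,\eta(l_{m_i}(n)),\ l_m(n)\Bigr),\\
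(g,n)(f,m)&=\Bigl(\Sm r_m(g)+\sum_{i=1}^p s_i\,\eta(r_{m_i}(n)),\ r_m(n)\Bigr).
\end{align*}
As functions of $(g,n)$, both are built by composition and tupling from
projections, translations of $M$, their images under $\Sm$, the map $\eta$,
and the term operation $(y_0,\dots,y_p)\mapsto y_0+\sum_{i=1}^p s_iy_i$. So
both extend, by Lemma~\ref{l:extend}.
\end{proof}

\subsection{The accepting sets}

From now on $S$ is finite, except in Remark~\ref{r:finite}. For a clopen
$K\subseteq X$, $f\in\Sm M$ and $k\in S$, write
\[
\int_K f=\sum_{h(m)\in K}f(m),\qquad
[K,k]=\Bigl\{f\in\Sm M\Bigm|\int_Kf=k\Bigr\}.
\]

\begin{lemma}\label{l:traces}
The Boolean algebra of traces of $(\wS X,\Sm M)$ is generated by the sets
$[K,k]$.
\end{lemma}

\begin{proof}
We use the description of traces in Lemma~\ref{l:dense}. The characteristic
function $\chi_K\colon X\to S$ is a test and $\overline{\chi_K}(f)=\int_Kf$,
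so $[K,k]$ is a trace. Conversely, for any test $c$, collecting terms gives
\begin{equation}\label{e:fibres}
\bar c(f)=\sum_{m}f(m)\,c(h(m))=\sum_{y\in Y_c}\Bigl(\int_{c^{-1}(y)}f\Bigr)\,y.
\end{equation}
As $S$ and $Y_c$ are finite, each $\bar c^{\,-1}(P)$ is therefore a finite
union of sets of the form $\bigcap_{y\in Y_c}[c^{-1}(y),k_y]$.
\end{proof}

\begin{remark}
In \cite{GPR} the space $\wS X$ is also viewed as the space of finitely
additive $S$-valued measures on the clopens of $X$. We do not need this
identification, but it follows from \eqref{e:fibres}. By density,
$\xi_c=\sum_y\xi_{\chi_{c^{-1}(y)}}\,y$ for every $\xi\in\wS X$. So the
continuous map $\xi\mapsto(\xi_{\chi_K})_K$ is injective, and hence a
homeomorphism onto the closure of $\{(\int_Kf)_K\mid f\in\Sm M\}$. Every
point of this closure is a measure, because additivity is a closed
condition. Conversely, given a measure $\nu$ and a partition of $X$ into
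non-empty clopens $K_j$, choose $m_j$ with $h(m_j)\in K_j$. Then
$f=\sum_j\nu(K_j)\,\eta(m_j)$ has $\int_Kf=\nu(K)$ for every union $K$ of
blocks, so $\nu$ lies in the closure.
\end{remark}

\subsection{Recognising quantified languages}

For a monoid morphism $\phi\colon\Ats\to M$, define
$\Ds\phi\colon A^*\to\Ds M$ by
\[
\Ds\phi(w)=(f_w,\phi(w^0)),\qquad
f_w=\sum_{i=1}^{|w|}\eta\bigl(\phi(w^{(i)})\bigr).
\]
Splitting the positions of $vw$ between $v$ and $w$ gives
$f_{vw}=f_v\,\phi(w^0)+\phi(v^0)f_w$, and the empty word is sent to $(0,1)$.
So $\Ds\phi$ is a monoid morphism, and thus a BiM morphism
$(\beta(A^*),A^*)\to(\Ds X,\Ds M)$.

\begin{theorem}\label{t:recognition}
Let $S$ be a finite semiring. Then $\Rec(\Ds\phi)$ is the Boolean algebra
generated by the languages $\Qk(L)$ and $L_0$, for $L\in\Rec(\phi)$ and
$k\in S$. In particular, if $\phi$ recognises $L$, then $\Ds\phi$ recognises
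$\Qk(L)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:traces}, the traces of $(\Ds X,\Ds M)$ are generated by the
sets $[K,k]\times M$ and $\Sm M\times h^{-1}(K)$. Let
$L=\phi^{-1}(h^{-1}(K))$. Since
$\int_Kf_w=\#\{i\mid w^{(i)}\in L\}\cdot1_S$, the preimages of these two
sets under $\Ds\phi$ are $\Qk(L)$ and $L_0$. As $K$ ranges over the clopens
of $X$, the language $L$ ranges over $\Rec(\phi)$.
\end{proof}

\begin{remark}\label{r:finite}
Finiteness of $S$ is assumed in Sections~4 and~6 of \cite{GPR}, but is not
repeated in the statement of \cite[Theorem~5.7]{GPR}. It cannot simply be
omitted. For an arbitrary semiring $S$ and $k\in S$, the last assertion of
Theorem~\ref{t:recognition} holds for all $\phi$ and $L$ if, and only if,
there are a finite semimodule $Y$, an element $y\in Y$ and a set
$P\subseteq Y$ such that
\[
n\cdot1_S=k\iff n\cdot y\in P\qquad\text{for all }n\in\mathbb N.
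\]
For sufficiency, use the test equal to $y$ on $K$ and to $0$ elsewhere. For
necessity, apply Lemma~\ref{l:dense} to the one-point BiM, with $A=\{a\}$
and $L=\Ats$. The condition fails for $S=\mathbb Q$ and $k=0$, since every
finite $\mathbb Q$-semimodule is trivial.
\end{remark}

\section{A Reutenauer theorem for $\Ds X$}

\begin{definition}
A morphism $\psi\colon A^*\to\Ds M$ is \emph{length preserving} if, for each
letter $a\in A$, the first component of $\psi(a)$ is $\eta(m)$ for some
$m\in M$.
\end{definition}

\begin{theorem}\label{t:reutenauer}
Let $S$ be a finite semiring, $(X,M)$ a BiM and $A$ a finite alphabet. The
following subalgebras of $\mathcal P(A^*)$ coincide:
\begin{enumerate}
\item the least Boolean algebra closed under quotients that contains every
language recognised by a length preserving morphism into $(\Ds X,\Ds M)$;
\item the Boolean algebra generated by the languages over $A$ recognised by
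$X$, together with the languages $\Qk(L)$, where $k\in S$ and $L$ is a
language over $A\times2$ recognised by $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Ds\phi(a)=(\eta(\phi(a')),\phi(a))$, and the values $\phi(a)$ and
$\phi(a')$ can be prescribed freely. So the length preserving morphisms are
exactly the morphisms $\Ds\phi$. Each $\Rec(\Ds\phi)$ is closed under
quotients by \eqref{e:quot}, and quotients commute with Boolean operations.
Hence the first algebra is generated, as a Boolean algebra, by
$\bigcup_\phi\Rec(\Ds\phi)$. By Theorem~\ref{t:recognition}, it is generated
by the languages $\Qk(L)$ and $L_0$, for $k\in S$ and $L$ recognised by $X$.
Finally, the maps $w\mapsto\phi(w^0)$ are precisely the monoid morphisms
$A^*\to M$, so the languages $L_0$ are precisely the languages over $A$
recognised by $X$.
\end{proof}

\section{Conclusion}

The Reutenauer-type theorem rests on two facts about free semimodules. The
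translations of $\Ds M$ are finite expressions in maps that extend, and a
linear map to a finite semimodule depends only on the total weights of
finitely many fibres. The first fact gives the recogniser and closure under
quotients, and the second identifies the languages. The article \cite{GPR}
also explains how duality leads one to the product of $\Ds M$, and how other
transductions can be treated. We have not revisited those discussions, as
the theorems above do not require them.

\begin{thebibliography}{99}

\bibitem{BG23}
C.~Borlido and M.~Gehrke.
Substitution Principle and semidirect products.
\emph{Math. Structures Comput. Sci.}, 2023. arXiv:2106.12525.

\bibitem{CAMU16}
L.-T. Chen, J.~Ad\'amek, S.~Milius and H.~Urbat.
Profinite monads, profinite equations, and Reiterman's theorem.
In \emph{FoSSaCS}, 2016. arXiv:1511.02147.

\bibitem{GGP10}
M.~Gehrke, S.~Grigorieff and J.-\'E. Pin.
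A topological approach to recognition.
In \emph{ICALP}, 2010.

\bibitem{GPR16}
M.~Gehrke, D.~Petri\c{s}an and L.~Reggio.
The Sch\"utzenberger product for syntactic spaces.
In \emph{ICALP}, 2016. arXiv:1603.08264.

\bibitem{GPR}
M.~Gehrke, D.~Petri\c{s}an and L.~Reggio.
Quantifiers on languages and codensity monads.
\emph{Math. Structures Comput. Sci.}, 30(10):1054--1088.
Conference version in \emph{LICS}, 2017. arXiv:1702.08841.

\bibitem{Kock70}
A.~Kock.
Monads on symmetric monoidal closed categories.
\emph{Arch. Math.}, 21:1--10, 1970.

\bibitem{LWMU26}
F.~Lenke, N.~Wittrock, S.~Milius and H.~Urbat.
Codensity monads via density and duality.
arXiv:2509.26197. Conference version in \emph{STACS}, 2026.

\bibitem{MP71}
R.~McNaughton and S.~Papert.
\emph{Counter-free automata}.
MIT Press, 1971.

\bibitem{Reg20}
L.~Reggio.
Codensity, profiniteness and algebras of semiring-valued measures.
\emph{J. Pure Appl. Algebra}, 224, 2020. arXiv:1807.10637.

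\bibitem{Reu79}
C.~Reutenauer.
Sur les vari\'et\'es de langages et de mono\"{\i}des.
In \emph{Theoretical Computer Science, 4th GI Conference}, LNCS 67, 1979.

\bibitem{Sch65}
M.-P. Sch\"utzenberger.
On finite monoids having only trivial subgroups.
\emph{Information and Control}, 8:190--194, 1965.

\bibitem{STT95}
H.~Straubing, D.~Th\'erien and W.~Thomas.
Regular languages defined with generalized quantifiers.
\emph{Information and Computation}, 118:289--301, 1995.

\bibitem{TT07}
P.~Tesson and D.~Th\'erien.
Logic meets algebra: the case of regular languages.
\emph{Log. Methods Comput. Sci.}, 3(1), 2007. arXiv:cs/0701154.

\end{thebibliography}
\end{document}
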